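# The optimal rate and a local limit theorem for diameters of random circulant graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marklof and Strömbergsson proved that the diameter of a random circulant graph with $k$ generators and $n$ vertices, divided by $n^{1/k}$, has a limit law. We show that for each individual $n$ the error is $O(n^{-1/k}+n^{-1/4+\varepsilon})$, locally uniformly. This is the exact order for $k\ge5$, and the exponent is optimal for $k=4$. For $k\ge5$ we also find the asymptotic probability that the diameter equals a given integer. The formula contains singular series and is false without them. In the original ensemble, where $n$ is also random, we obtain the exponent $1/k$ for all $k\ge2$.

## 1. Introduction

Fix $k\ge2$ and lengths $\ell_1,\dots,\ell_k>0$, scaled so that $\ell_1\cdots\ell_k=1$. Choose $a$ uniformly from
$$\mathcal U_n=\{a\in\{0,\dots,n-1\}^k:\gcd(a_1,\dots,a_k,n)=1\}.$$
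Let $\operatorname{diam}$ be the diameter of the directed or undirected Cayley graph of $\mathbb Z/n$ in which the generator $a_i$ has length $\ell_i$. We treat both cases together. Put $K=\{x_i\ge0,\ \sum x_i\le1\}$ in the directed case and $K=\{\sum|x_i|\le1\}$ in the undirected case. Let $F$ be the distribution function of the covering radius of $K$ with respect to a Haar-random lattice of covolume one. Throughout, $X=n^{1/k}$ and $e(x)=e^{2\pi ix}$.

### Known results

Marklof and Strömbergsson [MS] proved that $\operatorname{diam}/X$ converges in law to $F$ when $(a,n)$ is a random primitive point of a dilated domain $T\mathcal D$. Ustinov [U] had treated the directed case $k=2$, and Li [Li] made the underlying equidistribution theorem effective. The average over $n$ was removed by the work of Einsiedler, Mozes, Shah and Shapira [EMSS] and of Shapira and Zuck [SZ].

For individual $n$ and $k\ge3$, the best rate I know of is due to El-Baz, Huang and Lee [EHL]. It is $O_{R,\varepsilon}(n^{-\eta_k+\varepsilon})$, with a small explicit $\eta_k$ obtained by smoothing. El-Baz, Lee and Strömbergsson [ELS] sharpened the equidistribution theorem behind it and noted that this should improve $\eta_k$. Smoothing their bound in the usual way gives an exponent of at most $1/k^2$. I know of no earlier local limit theorem.

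### New results

Fix $R_0>0$.

**Theorem 1.** *For $k\ge2$, all $n$, and $0\le R\le R_0$,*
$$\mathbb P(\operatorname{diam}\le RX)=F(R)+O\big(n^{-1/k}+n^{-1/4+\varepsilon}\big).$$
*If all $\ell_i=1$ and $F(R_0)>0$, the supremum of the error over $R\le R_0$ is $\gg n^{-1/k}$ for all large $n$.*

For a function $f$ on $M_k(\mathbb Z)$ of period $q$, let $\mathbb E_nf$ be the average of $f(\gamma_1\operatorname{diag}(1,\dots,1,n)\gamma_2)$ over $\gamma_1,\gamma_2\in SL_k(\mathbb Z/q)$. Call $d:M_k(\mathbb Z)\to\mathbb Z$ *quasi-linear* if it is a nonzero rational linear form minus a periodic function. Its singular series is
$$\mathfrak S_d(m,n)=\sum_{\alpha\in\mathbb Q/\mathbb Z}e(-\alpha m)\,\mathbb E_n e(\alpha d).$$
For $k\ge5$ it converges absolutely, uniformly in $m$ and $n$.

**Theorem 2.** *Let $k\ge5$ and all $\ell_i=1$. There are $\delta_k>0$, finitely many quasi-linear functions $d_j$, and continuous functions $f_j\ge0$ with $\sum_jf_j=F'$ on $[0,R_0]$, such that for all integers $0\le m\le R_0X$,*
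$$\mathbb P(\operatorname{diam}=m)=\frac1X\sum_j\mathfrak S_{d_j}(m,n)\,f_j(m/X)+O(X^{-1-\delta_k}).$$
*The singular series cannot be omitted. If $R<R_0$ and $F'(R)>0$, then for all large $n$ in some reduced residue class,*
$$\max_{RX\le m\le RX+\sqrt X}\big|X\,\mathbb P(\operatorname{diam}=m)-F'(R)\big|\gg_R1 .$$

**Theorem 3.** *(a) Theorems 1 and 2 remain true conditionally on $a/n\in\mathcal B$, for any fixed convex $\mathcal B\subset[0,1)^k$ of positive volume.*

*(b) Let $k\ge2$, and let $\mathcal D\subset\{0<x_1<\dots<x_{k+1}\}$ be bounded and convex with nonempty interior. If $(a,n)$ is a uniform primitive point of $T\mathcal D$, then for $R\le R_0$,*
$$\mathbb P(\operatorname{diam}\le Rn^{1/k})=F(R)+O_{\mathcal D}(T^{-1/k}).$$

Approximating a general $\mathcal D$ by unions of boxes recovers Theorems 1 and 2 of [MS]. We do not determine the optimal exponent for individual $n$ when $k=2,3$. As in [EHL], our constants depend on the range of $R$.

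Theorem 1 goes beyond what equidistribution of general Lipschitz functions can give. Only $n^{k-1+o(1)}$ lattices occur, in a space of dimension $k^2-1$, so the worst error for such functions is at least $n^{-1/(k+1)-o(1)}$. We use instead that the diameter is piecewise quasi-linear in a lattice basis. The main work is Proposition 5, an asymptotic formula at all frequencies for the Fourier transform of the integer matrices of determinant $n$ and size $n^{1/k}$. Its shape, and the use of Kloosterman's refinement, follow Magyar's work on spheres [Ma].

**Conventions.** Vectors are rows, and $A\cdot B=\sum A_{ij}B_{ij}$. Linear forms on matrices are identified with matrices. The least common denominator of a rational matrix $\xi$ is $r(\xi)$. Successive minima are written $\lambda_i(\cdot)$. Constants may depend on $k,\ell,R_0,\varepsilon$. The value of $\varepsilon$ may change from line to line, and $n$ is assumed large.

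## 2. Reduction to matrices

The map $a\mapsto L(a)=\{y\in\mathbb Z^k:y\cdot a\equiv0\bmod n\}$ is $\varphi(n)$-to-one onto the sublattices with quotient $\mathbb Z/n$. Let $N_n\ge n^{k-1}$ be their number, and let $\mathcal M_n$ be the set of their positively oriented bases.

Write $\rho(L)$ for the covering radius of $K_\ell=K\operatorname{diag}(\ell)^{-1}$ with respect to $L$, and $\rho(A)=\rho(\mathbb Z^kA)$. By [MS, Proposition 1 and Lemma 4], whose proofs apply to every sublattice of finite index,
$$\rho-\textstyle\sum\ell_i\le\operatorname{diam}\le\rho.\tag{1}$$

Put $R_1=R_0+1$. The unimodular lattices with $\rho\le R_1$ form a compact set. So there is a nonnegative $w\in C_c^\infty(\{\det>0\})$ with $\sum_{\gamma\in SL_k(\mathbb Z)}w(\gamma A)=1$ whenever $\det A=1$ and $\rho(A)\le R_1$. By the Minkowski–Siegel volume formula, the Haar measure
$$d\mu=\frac{\delta(\det A-1)\,dA}{\zeta(2)\cdots\zeta(k)}$$
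gives $SL_k(\mathbb Z)\backslash SL_k(\mathbb R)$ mass one. Define
$$\nu_n=N_n^{-1}\sum_{A\in\mathcal M_n}w(A/X)\,\delta_{A/X},\qquad \nu=w\mu .$$
For $R\le R_1$ we then have $\mathbb P(\rho(L(a))\le RX)=\nu_n(\rho\le R)$ and $F(R)=\nu(\rho\le R)$. Put
$$S(\Theta)=N_n^{-1}\sum_{A\in\mathcal M_n}w(A/X)e(\Theta\cdot A),\qquad J(\eta)=\int e(\eta\cdot A)\,d\nu .$$

The hypersurface $SL_k(\mathbb R)$ has nonzero Gaussian curvature. Indeed, its second fundamental form at the identity is proportional to the nondegenerate form $\operatorname{tr}Y^2$, and linear maps act transitively on it. By stationary phase [St, VIII.3],
$$J(\eta)\ll(1+|\eta|)^{-(k^2-1)/2}.\tag{2}$$
Hence each nonzero linear form has a bounded continuous density under $\nu$. For $k\ge3$ so does each pair of independent forms.

Let $\Omega$ be the open cone generated by $\{A\in SL_k(\mathbb R):w(A)>0\}$.

**Lemma 1.** *(i) There is a finite arrangement of hyperplanes through $0$ ("walls") such that $\rho$ is given by a linear form on the intersection of $\Omega$ with each face. Write $C_j$ for the open chambers meeting $\Omega$, and $\rho_j$ for their forms.*

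*(ii) If all $\ell_i=1$, the forms are rational, and the walls can be chosen so that the following holds. There are quasi-linear functions $d_j=\rho_j-\kappa_j$ with $\operatorname{diam}(\mathbb Z^k/\mathbb Z^kA)=d_j(A)$ for all integral $A\in\Omega\cap C_j$ whose distance from the walls exceeds a fixed constant.*

*Proof.* On $\Omega$ we have $\rho(A)\ll|A|$ and $|A||A^{-1}|\ll1$. Also, every point is congruent modulo $\mathbb Z^kA$ to some $y$ with $|y|_1\le|A|_1$. So, for a suitable constant $C$, the inequality $\rho(A)\le t$ is equivalent to
$$t\ge0\quad\text{and}\quad\forall y\ \Big(|y|_1\le|A|_1\Rightarrow\bigvee_{u\in\mathbb Z^k,\,|u|\le C}y-uA\in tK_\ell\Big).$$
Fourier–Motzkin elimination turns this into a Boolean condition on the signs of finitely many linear forms $\beta(A)$ and $t-\lambda(A)$. Take as walls the kernels of the nonzero $\beta$ and $\lambda-\lambda'$. On each face the least $t$ satisfying the formula is a fixed $\lambda(A)$. This proves (i).

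For unit lengths, the same formula with $A,y,t$ integral expresses $\operatorname{diam}\le t$. Presburger's quantifier elimination turns it into a Boolean combination of rational affine inequalities and congruences. Add the linear parts of these inequalities to the lists of forms $\beta,\lambda$.

By (1), only $t\in[\rho(A)-k,\rho(A)]$ matter. For such $t$, and $A\in C_j$ far enough from the walls, each inequality either has constant truth value or depends only on $t-\rho_j(A)$. Hence $\operatorname{diam}-\rho_j(A)$ depends only on $A$ modulo some $q_0$, which we choose so that $q_0\rho_j$ is integral. This defines $\kappa_j$. Every residue class occurs among these $A$, so $d_j$ is integer-valued. ∎

By (i) and (2), $F$ is locally Lipschitz. Put $G_n(\xi)=\mathbb E_ne(\xi\cdot A)$ for $\xi\in M_k(\mathbb Q)$.

**Lemma 2.** $G_n(\xi)\ll r(\xi)^{1-k+\varepsilon}$, *uniformly in $n$.*

*Proof.* Let $r=r(\xi)$. By Smith normal form we may take the first row of $\xi$ to be $(b/r,0,\dots,0)$ with $(b,r)=1$. Adding multiples of the other rows of $A$ to its first row preserves the law of $A$. So $|G_n(\xi)|$ is at most the probability that $r$ divides $A_{21},\dots,A_{k1}$.

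The first column of $A$ is $\gamma_1\operatorname{diag}(1,\dots,1,n)u^T$, with $u$ uniform among primitive vectors modulo $r$. Its content is a given $d\mid r$ with probability $O(d^{1-k})$. In that case it is $d$ times a uniform primitive vector modulo $r/d$, and its last $k-1$ entries vanish with probability $O((r/d)^{1-k})$. Sum over $d\mid r$. ∎

## 3. A twisted count of $2\times2$ matrices

We use Blichfeldt's bound: if the lattice points of a symmetric convex body span the space, their number is $O(\text{volume}/\text{covolume})$.

**Lemma 3.** *Let $\theta_i\in\mathbb R$ and $s_i>0$ for $i\le j$. The integer vectors $(q,c)$ with $1\le q\le Q$ and $|q\theta_i-c_i|\le s_i$ either all have the same ratio $c/q$, or number $O_j\big(Q\sum_is_i\prod_{l\ne i}(1+s_l)\big)$.*

*Proof.* If two ratios differ in coordinate $i$, Blichfeldt's bound shows that there are $O(Qs_i)$ pairs $(q,c_i)$. Each other $c_l$ has $O(1+s_l)$ values. ∎

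Let $\mathcal L\subset\mathbb R^2$ be a lattice of covolume one, and put $\sigma=\lambda_1(\mathcal L)^{-2}\gg1$. View $\mathcal L^2$ as a lattice of $2\times2$ matrices. Let $m\ge1$, $N=\sqrt m$ and $\theta\in M_2(\mathbb R)$, and let $W$ be smooth with support in a fixed ball.

For $\alpha\in(\mathbb Q\mathcal L^*)^2$ of order $r_\alpha$ modulo $(\mathcal L^*)^2$, put
$$h(\alpha)=r_\alpha(1+N|\theta-\alpha|),\qquad \mathfrak s_m(\alpha)=\lim_q\ q\operatorname*{avg}_{U\in\mathcal L^2/q\mathcal L^2}e(\alpha\cdot U)1_{\det U\equiv m\,(q)}.$$
The limit is taken as $q$ becomes divisible by every integer. Also put $\mathfrak j(\eta)=\int W(U)e(\eta\cdot U)\delta(\det U-1)\,dU$.

**Lemma 4.** *If $\mathcal Z$ consists of at most one such $\alpha$, then*
$$\frac1m\sum_{\substack{U\in\mathcal L^2\\\det U=m}}W(U/N)e(\theta\cdot U)=\sum_{\alpha\in\mathcal Z}\mathfrak s_m(\alpha)\,\mathfrak j(N(\theta-\alpha))+O\Big(m^\varepsilon\|W\|_{C^B}\Big(\frac{\sigma}{m^{1/4}}+\max_{\alpha\notin\mathcal Z}\frac1{h(\alpha)}\Big)\Big),$$
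*where $B=B(\varepsilon)$.*

*Proof.* Detect $\det U=m$ by the Farey dissection of order $Q=\lceil N\rceil$, writing points of the circle as $a/q+t/m$. For given $q,t$, the $a$ that occur are those whose inverse $\bar a$ lies in a certain interval modulo $q$. This interval is complete for $|t|\le m/(2qQ)$ and empty for $|t|>m/(qQ)$ [IK, Ch. 20].

Poisson summation turns the left side into
$$\sum_{q\le Q}\int_{|t|\le m/(qQ)}\ \sum_{r_\alpha\mid q}\mathcal K(q,t,\alpha)\,I(t,N(\theta-\alpha))\,e(-t)\,dt,$$
where $I(t,\eta)=\int W(U)e(t\det U+\eta\cdot U)\,dU$ and
$$\mathcal K=\sum_a\operatorname*{avg}_Ue\Big(\frac{a(\det U-m)}q+\alpha\cdot U\Big)=q^{-2}\sum_ae\Big(\frac{-am-\bar a\det(q\alpha)}q\Big).$$
Weil's bound with completion gives the first estimate below. Stationary phase and integration by parts give the second, for any fixed $C$:
$$\mathcal K\ll q^{-3/2+\varepsilon}(m,q)^{1/2},\qquad I(t,\eta)\ll(1+|t|)^{-2}\Big(1+\frac{|\eta|}{1+|t|}\Big)^{-C}.$$

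For $\alpha\in\mathcal Z$, extend to all $q,t,a$. This produces $\mathfrak s_m(\alpha)\mathfrak j(N(\theta-\alpha))$ and shows that the limit defining $\mathfrak s_m$ exists. The cost is
$$\ll\sum_qq^{-3/2+\varepsilon}(m,q)^{1/2}\min(1,q/N)\ll m^{-1/4+\varepsilon}.$$

Split the other terms into $O(m^\varepsilon)$ classes with $q\asymp Q_1$, $1+|t|\asymp T$ and $(m,q)=b$. Here $Q_1T\ll N$. For each $q$ and $x\ge1$, there are $O(\sigma x^4)$ points $\alpha$ with $r_\alpha\mid q$ and $N|\theta-\alpha|\le xT$. So the terms with $N|\theta-\alpha|>m^\varepsilon T$ are negligible.

Put $s=m^\varepsilon Q_1T/N\ll m^\varepsilon$. Pairing the rows of $q\alpha$ with a reduced basis of $\mathcal L$ gives four integer coordinates. Apply Lemma 3 to these coordinates and $q/b$, with two tolerances $\asymp s\sigma^{1/2}$ and two $\asymp s\sigma^{-1/2}$. There are two cases.

* The class contains $O(m^\varepsilon\sigma sQ_1/b)$ pairs $(q,\alpha)$. Each contributes $O(m^\varepsilon Q_1^{-3/2}b^{1/2}/T)$. The total is $\ll m^\varepsilon\sigma Q_1^{1/2}/N\ll\sigma m^{-1/4+\varepsilon}$.
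* The class contains a single $\alpha$. Summing over the multiples $q$ of $r_\alpha$ gives $\ll m^\varepsilon/(r_\alpha T)\ll m^{2\varepsilon}/h(\alpha)$. ∎

## 4. The Fourier transform of $\mathcal M_n$

Put
$$\mathcal E=n^{-1/4}+X^{-7/6},\qquad P=\tfrac12X^{1/2}\ \ (k\le4),\qquad P=\tfrac12X^{2/5}\ \ (k\ge5).$$
The *height* of a rational matrix $\xi$ as an approximation to a real matrix $\Theta$ is
$$H(\xi)=r(\xi)(1+X|\Theta-\xi|).$$
Distinct rationals satisfy $|\xi-\xi'|\ge1/(r(\xi)r(\xi'))$. So at most one has height $\le P$.

**Proposition 5.** *For smooth $w$ supported in a fixed compact subset of $\{\det>0\}$, uniformly in $\Theta\in M_k(\mathbb R)$,*
$$S(\Theta)=\sum_{H(\xi)\le P}G_n(\xi)\,J(X(\Theta-\xi))+O\big(n^\varepsilon\mathcal E\,\|w\|_{C^B}\big),\qquad B=B(k,\varepsilon).$$

*Proof.* Assume $\|w\|_{C^B}\le1$. Split $A=(Y,V)$ and $\Theta=(\theta,\Theta')$ into the top two rows and the remaining rows. Let $\operatorname{Av}$ denote $X^{-k(k-2)}$ times the sum over those integral $V$ for which $V/X$ lies in the projection of the compact set. For $k=2$ the block $V$ is empty, and the sum has one term.

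For such $V$, let $\Lambda$ be its row lattice and $E$ its real span. Put
$$\Lambda'=E\cap\mathbb Z^k,\qquad\Lambda^\perp=E^\perp\cap\mathbb Z^k,\qquad g=[\Lambda':\Lambda],\qquad v=\operatorname{covol}(\Lambda)/X^{k-2}\asymp1.$$
Let $\pi$ be the orthogonal projection to $E^\perp$. The planar lattice $\pi\mathbb Z^k$ is dual, and hence similar, to $\Lambda^\perp$. After rescaling it has $\sigma=\operatorname{covol}(\Lambda^\perp)/\lambda_1(\Lambda^\perp)^2$.

**Step 1: counting $V$.** We claim that for each $g_0\ge1$,
$$\operatorname{Av}\big(\sigma\,1_{g=g_0}\big)\ll n^\varepsilon g_0^{-3}.\tag{3}$$
This is trivial for $k=2$. For $k\ge3$, the lattice $\Lambda^\perp$ has covolume $\asymp Z=X^{k-2}/g_0$. If $\lambda_1(\Lambda^\perp)\asymp y$, it has $\gg Z/y^2\asymp\sigma$ bases with lengths $O(y)$ and $O(Z/y)$. There are $O(Z^k)$ such pairs of integer vectors. Summing over dyadic $y$ gives $\sum_{\Lambda^\perp}\sigma\ll Z^k\log n$.

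Now $\Lambda^\perp$ determines $\Lambda'$, which has $O(g_0^{k-3+\varepsilon})$ sublattices of index $g_0$. All successive minima of $\Lambda$ are $\asymp X$, so $\Lambda$ comes from $O(1)$ matrices $V$. This proves (3).

**Step 2: the cyclicity condition.** Let $\chi_p(A)$ be the indicator that $A$ has rank at least $k-1$ modulo $p$, and let $\chi=\prod_{p\mid n}\chi_p$. Then $\mathcal M_n=\{\det A=n,\ \chi(A)=1\}$. Define
$$T_V=\frac1n\sum_{Y:\,A\in\mathcal M_n}w(A/X)e(\theta\cdot Y),\qquad \mathfrak s_V(\xi)=\lim_q\ q\operatorname*{avg}_{Y\bmod q}\chi(A)e(\xi\cdot Y)1_{\det A\equiv n\,(q)},$$
$$J_V(\eta)=\int w(Y,V/X)e(\eta\cdot Y)\,\delta(\det(Y,V/X)-1)\,dY.$$
Thus
$$N_nn^{1-k}S(\Theta)=\operatorname{Av}\big(e(\Theta'\cdot V)T_V\big).\tag{4}$$

Both $T_V$ and $\mathfrak s_V$ vanish unless $g\mid n$ and $\Lambda'/\Lambda$ is cyclic. Assume this, and put $m=n/g$. Let $U\in M_2(\mathbb Z)$ represent $Y$ modulo $\Lambda'$, oriented so that $\det A=g\det U$.

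Suppose $\det A\equiv n\pmod{n^3}$ and $p\mid n$. If $p\nmid m$, then $\chi_p=1$. If $p\mid m$ and $p\nmid g$, then $\chi_p=1_{p\nmid U}$. If $p\mid(m,g)$, then
$$\chi_p=1_{p\nmid U}\Big(1-\sum_{z\in\mathbb P^1(\mathbb F_p)}1_{zY\in\Lambda+p\mathbb Z^k}\Big).$$
Expand each indicator in the $p^3$ characters of $\mathbb Z^k/(\Lambda+p\mathbb Z^k)$. The characters trivial on $\Lambda'$ contribute $p^{-1}\sum_z1_{zU\equiv0}=1/p$ to the sum, because $U$ has rank one modulo $p$. The others give characters of $Y$ of order $p$, each with coefficient $p^{-3}$. Their restrictions to $\Lambda'^2$ are nontrivial, and at most $p^2$ of them have the same restriction.

Multiplying over $p$, we get
$$\chi(A)=\sum_{d^2\mid m}\operatorname{M\ddot ob}(d)\,1_{d\mid U}\sum_\beta c(\beta)e(\beta\cdot Y).\tag{5}$$
Here the $\beta$ are rational $2\times k$ matrices with $\beta V^T$ integral, and
$$\sum|c(\beta)|\,r(\beta)\le1\quad\text{over the characters with any given restriction to }\Lambda'^2.\tag{6}$$

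**Step 3: evaluating $T_V$.** Call a rational $2\times k$ matrix $\xi$ *admissible* if $\xi V^T$ is integral and $X|(\theta-\xi)_E|\le n^\varepsilon$. The subscript denotes projection of the rows to $E$. Let $\mathcal Z$ consist of at most one rational $2\times k$ matrix. Let $H_V$ be the least height, relative to $\theta$, of an admissible $\xi\notin\mathcal Z$. We claim that
$$T_V=\sum_{\xi\in\mathcal Z}\mathfrak s_V(\xi)J_V(X(\theta-\xi))+O\Big(n^\varepsilon1_{g\mid n}\big(\sigma g^{5/4}n^{-1/4}+g/H_V\big)\Big).\tag{7}$$

Insert (5) and fix $d,\beta$. The rows of $Y$ then range over $M=\Lambda'+d\mathbb Z^k$. Poisson summation along $\Lambda'^2$ gives
$$\sum_{\pi Y=Y'}w(A/X)e((\theta+\beta)\cdot Y)=\frac{g^2}{v^2}\sum_\omega W_\omega(Y'/X)\,e((\theta-\omega)\cdot Y').$$
Here $\omega$ runs over representatives of $-\beta+(\mathbb Z^k)^2$ modulo $(\Lambda^\perp)^2$, and
$$W_\omega(Y')=\int_{E^2}w(Y'+Y'',V/X)\,e(X(\theta-\omega)\cdot Y'')\,dY''.$$
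The function $W_\omega$ and its derivatives decay rapidly in $X|(\theta-\omega)_E|$.

Write $\pi M=t\mathcal L$ with $\mathcal L$ of covolume one, and put $m_d=m/d^2$. Then $t\sqrt{m_d}=Xv^{-1/2}$. The $(d,\beta,\omega)$-term of $T_V$ equals $\operatorname{M\ddot ob}(d)c(\beta)gd^{-2}v^{-2}$ times the left side of Lemma 4, taken with determinant $m_d$, weight $W_\omega(v^{-1/2}\,\cdot\,)$ and frequency $t\pi(\theta-\omega)$.

Let the point $\alpha$ of that lemma correspond to $\xi=\omega+\alpha/t$. Then $\xi V^T$ is integral and $\xi_E=\omega_E$. Since $(\pi M)^*=d^{-1}\Lambda^\perp$,
$$H(\xi)\ll d\,r(\beta)\,h(\alpha)\,(1+X|(\theta-\omega)_E|).\tag{8}$$

Apply Lemma 4, distinguishing the $\alpha$ that corresponds to $\xi\in\mathcal Z$ if there is one. For given $d,\beta$, this happens for exactly one $\omega$ if the character $\xi+\beta$ is trivial on $\Lambda'^2$, and otherwise for none. When it happens, a change of variables shows that the $\mathfrak j$-factor is $v^2J_V(X(\theta-\xi))$, and that
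$$gd^{-2}\mathfrak s_{m_d}(\alpha)=\lim_q\ q\operatorname*{avg}_{Y\bmod q}1_{d\mid U}\,e((\xi+\beta)\cdot Y)1_{\det A\equiv n\,(q)}.$$
When it does not happen, this limit vanishes, by translation along $\Lambda'^2$. So by (5) the main terms add up to the main term of (7).

For the errors, note that $\omega_E$ lies in $(\Lambda^*)^2$, whose points are $\gg1/X$ apart. Also, $\omega_E$ determines the restriction of $\beta$ to $\Lambda'^2$. The $\omega$ with $X|(\theta-\omega)_E|>n^\varepsilon$ are negligible. By (6) and (8), the others contribute
$$\ll n^\varepsilon\sum_{d^2\mid m}gd^{-2}\big(\sigma m_d^{-1/4}+d/H_V\big).$$
This proves (7).

**Step 4: averaging the error.** Suppose every $\xi\notin\mathcal Z$ has height greater than $P^{1-\varepsilon}$. We show that the error in (7) has average $O(n^\varepsilon\mathcal E)$. For its first term this follows from (3). For $k=2$ the second term is $O(n^\varepsilon/P)$, which suffices. So let $k\ge3$.

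If a fixed $\xi$ is admissible, each row $u$ of $V$ lies in a sublattice of index at least $r(\xi)$. It also lies in the body $|u|\ll X$, $|(\theta-\xi)u^T|\ll n^\varepsilon$, which has volume $\ll n^\varepsilon X^k/(1+X|\theta-\xi|)$. Either Blichfeldt's bound applies, or all such $u$ lie in a hyperplane. So there are $\ll n^\varepsilon X^k(1/H(\xi)+1/X)$ possible rows.

For $H\le X$ there are $\ll n^\varepsilon(1+H^2/X)$ matrices $\xi$ of height $\asymp H$, by Lemma 3 on dyadic ranges of $r(\xi)$. For $H\ge X$ there are trivially $\ll H(H/X)^{2k}$. Therefore $\mathfrak p(H)=\operatorname{Av}1_{H\le H_V<2H}$ satisfies
$$\mathfrak p(H)\ll n^\varepsilon\begin{cases}(1+H^2/X)H^{2-k},&H\le X,\\ H(H/X)^{2k}X^{2-k},&H\ge X.\end{cases}$$

By (3), $\operatorname{Av}(g^31_{g\mid n})\ll n^\varepsilon$. By Hölder's inequality, the dyadic range $H$ contributes $\ll n^\varepsilon H^{-1}\mathfrak p(H)^{2/3}$ to $\operatorname{Av}(1_{g\mid n}g/H_V)$.

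* For $P^{1-\varepsilon}\le H\le X$, this is $\ll n^\varepsilon P^{-(2k-1)/3}$. The last power is $O(X^{-5/6})$, $O(X^{-7/6})$ and $O(X^{-6/5})$ for $k=3$, $k=4$ and $k\ge5$ respectively. Each is $O(\mathcal E)$.
* For $k\ge5$ and $X\le H\le X^{7/6}$, the bound increases with $H$. At $H=X^{7/6}$ we have $H(H/X)^{2k}X^{2-k}=X^{(19-4k)/6}\le1$. So the contribution is $O(n^\varepsilon X^{-7/6})$.
* In all remaining cases $1/H\ll\mathcal E$, and $\mathfrak p(H)\ll1$ suffices.

**Step 5: the case where $\Theta$ has no approximation of height $\le P$.** We claim there is $\gamma\in SL_k(\mathbb Z)$, with entries $O_\varepsilon(1)$, such that the top two rows of $\gamma\Theta$ have no approximation of height $\le P^{1-\varepsilon}$. Granting this, substitute $A\mapsto\gamma^TA$ and use (4), (7) and Step 4 with $\mathcal Z=\emptyset$. This gives $S(\Theta)\ll n^\varepsilon\mathcal E$, as required.

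Suppose the claim fails. Let $C=\lceil4/\varepsilon\rceil$, and consider the vectors $u=(1,u_2,\dots,u_k)$ with $0\le u_i<C$. For $i\ge2$, each pair $(u\Theta,e_i\Theta)$ has an approximation $(\xi(u),\xi(e_i))$ of height $\le P^{1-\varepsilon}$. By uniqueness, $\xi(u)$ and $\xi(e_i)$ do not depend on the pair. Their sum approximates $(u+e_i)\Theta$ with height $\le P$. So uniqueness and induction give $\xi(u)=u\xi$, where $\xi$ has rows $\xi(e_1),\dots,\xi(e_k)$.

Let $r=r(\xi)$. For $p^j\mid r$, the proportion of $u$ with $p^j\mid u(r\xi)$ is at most $p^{-j}+1/C$. Hence the mean of $\log(r/r(u\xi))$ is at most
$$\sum_{p\mid r}\frac{\log p}{p-1}+\frac{\log r}C\le\frac\varepsilon2\log r+O(1).$$
Choose $u$ with $r(u\xi)\gg r^{1-\varepsilon/2}$. Then choose $i\ge2$ with $|u(\Theta-\xi)|+|e_i(\Theta-\xi)|\gg|\Theta-\xi|$. This pair shows that $H(\xi)^{1-\varepsilon/2}\ll P^{1-\varepsilon}$. So $H(\xi)\le P$, a contradiction.

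**Step 6: the case where $\xi=(\xi_0,\xi')$ has height $\le P$.** Put $r=r(\xi)$ and $\eta=(\eta_0,\eta')=X(\Theta-\xi)$. Steps 3 and 4 with $\mathcal Z=\{\xi_0\}$ show that (4) equals $\operatorname{Av}(s(V)\Psi(V/X))+O(n^\varepsilon\mathcal E)$, where
$$s(V)=\mathfrak s_V(\xi_0)e(\xi'\cdot V),\qquad\Psi(V/X)=J_V(\eta_0)e(\eta'\cdot V/X).$$
The function $\Psi$ is smooth and compactly supported, with $j$-th derivatives $O((1+|\eta|)^j)$. Its integral is $\zeta(2)\cdots\zeta(k)J(\eta)$.

Split $\xi$ modulo $1$ into its $p$-primary parts $\xi_p$. Then $s=\prod_ps_p$, where
$$s_p(V)=p^j\operatorname*{avg}_{Y\bmod p^j}\chi_p(A)e(\xi_p\cdot A)1_{\det A\equiv n\,(p^j)}\qquad(j>v_p(nr)).$$
Scaling the first row by units $\equiv1\bmod p^{j-v_p(n)}$ shows that this is independent of $j$.

Let $i=v_p(g)$. Then $s_p=0$ if $i>v_p(n)$. Otherwise the local density of the $2\times2$ determinant gives
$$|s_p|\le p^i(1-p^{-2})\sum_{l=0}^{v_p(n)-i}p^{-l}\le2p^i.$$
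In particular $|s_p|\le1$ for $p\nmid n$. We write $s_p=\sum_{j\ge0}h_{p,j}$, where $h_{p,j}$ has period $p^{j+v_p(r)}$ and is supported on $p^j\mid g$, as follows.

* If $p\nmid r$, then $s_p$ depends only on the elementary divisors of $V$ at $p$. So $s_p=\bar s_p(i)1_{\operatorname{rank}_pV\ge k-3}$ for some function $\bar s_p$. Take $h_{p,0}=\bar s_p(0)$, and for $j\ge1$ let $h_{p,0}+\dots+h_{p,j}=\bar s_p(\min(i,j))1_{\operatorname{rank}_pV\ge k-3}$.
* If $p\mid r$, take $h_{p,j}=s_p1_{i=j}$. When $i=j$, the matrix $V$ has a right inverse with entries in $p^{-j}\mathbb Z_p$. So any $V'\equiv V\bmod p^{j+v_p(r)}$ equals $V\gamma$ with $\gamma\equiv I\bmod p^{v_p(r)}$. The substitution $A\mapsto\operatorname{diag}(\det\gamma^{-1},1,\dots,1)A\gamma$ then gives $s_p(V')=s_p(V)$.

Multiplying out, we get $s=\sum_{b\ge1}h_b$, where $h_b$ has period $rb$ and $h_b\ll(nb)^\varepsilon(b,n)1_{b\mid g}$.

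For $b\le b_0=X^{1-\varepsilon}/P$ we have $X/(rb)\ge X^\varepsilon(1+|\eta|)$. So Poisson summation gives
$$\operatorname{Av}\big(h_b(V)\Psi(V/X)\big)=\operatorname{mean}(h_b)\int\Psi+O(n^{-10}).$$

For $b>b_0$, (3) gives $\operatorname{Av}1_{b\mid g}\ll n^\varepsilon b^{-3}$. Also $\operatorname{mean}(1_{b\mid g})\ll b^{k-3+\varepsilon}b^{-k}$, because the $k$ columns of $V$ must lie in a sublattice of index $b$ in $\mathbb Z^{k-2}$. So the tails of both the averages and the means are
$$\ll n^\varepsilon\sum_{b>b_0}(b,n)b^{-3+\varepsilon}\ll n^{\varepsilon}(P/X)^2\ll n^\varepsilon\mathcal E.$$

It remains to compute $\sum_b\operatorname{mean}(h_b)=\prod_p\operatorname{mean}(s_p)$. The matrices modulo $p^j$ with $\det\equiv n$ and $\chi_p=1$ form a single orbit of $SL_k\times SL_k$. So $\operatorname{mean}(s_p)$ is $G_n(\xi_p)$ times its value for $\xi=0$.

Let $l=v_p(n)$. The bases of one sublattice of index $p^l$ in $\mathbb Z_p^k$ have measure $p^{-kl}\prod_{i=1}^k(1-p^{-i})$, and their determinants are uniform on $p^l\mathbb Z_p^\times$. Hence
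$$\operatorname{mean}(s_p)=G_n(\xi_p)\,N_{p^l}\,p^{-(k-1)l}\prod_{i=2}^k(1-p^{-i}).$$
The product over $p$ is $G_n(\xi)N_nn^{1-k}/(\zeta(2)\cdots\zeta(k))$. With (4), this proves the proposition. ∎

## 5. Proof of Theorem 1

**Proposition 6.** *Fix finitely many nonzero linear forms $\beta_i$. For every Boolean combination $\mathcal P$ of half-spaces $\{\beta_i\le c_i\}$, uniformly in the $c_i$,*
$$\nu_n(\mathcal P)-\nu(\mathcal P)\ll n^{-1/k}+n^{-1/4+\varepsilon}.$$

*Proof.* The indicator of $\mathcal P$ is a polynomial in the indicators of the half-spaces. We first remove dependent forms, using the relations of Varchenko and Gelfand. Suppose $\sum t_i\beta_i=0$ nontrivially. Choose the overall sign so that $\sum t_ic_i\ge0$, with some $t_i>0$ in case of equality. Then no point has $\beta_i>c_i$ for all $t_i>0$ and $\beta_i\le c_i$ for all $t_i<0$. This expresses the product of the indicators with $t_i\neq0$ through shorter products.

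So we may assume that $\beta_1,\dots,\beta_s$ is a basis, where $s=k^2$, and that $\mathcal P$ is a box in these coordinates. Rescale so that $|\beta_i|<1/2$ on the support of $w$.

For each side of the box take Selberg's trigonometric majorant and minorant $\psi_i^\pm$ of degree at most $X$ [Mo, Ch. 1]. They are bounded, their $h$-th coefficients are $O(1/(1+|h|))$, and $\int(\psi_i^+-\psi_i^-)\ll1/X$. We have $|1_{\mathcal P}-\prod\psi_i^+|\ll\sum(\psi_i^+-\psi_i^-)$, and $\nu$ has bounded marginal densities. With $\eta_h=\sum h_i\beta_i$, it follows that
$$\nu_n(\mathcal P)-\nu(\mathcal P)\ll\frac1X+\sum_{|h|_\infty\le X}\frac{|S(\eta_h/X)-J(\eta_h)|}{\prod(1+|h_i|)}.$$

Insert Proposition 5. Its error contributes $O(n^\varepsilon\mathcal E)$. The term $\xi=0$ cancels $J(\eta_h)$. When that term is absent, $J(\eta_h)\ll\mathcal E$ by (2).

For $\xi\ne0$ write $X\xi=\sum x_i\beta_i$. By Lemma 2 and (2), the terms with $r(\xi)=r$ contribute
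$$\ll r^{1-k+\varepsilon}\sum_x\ \sum_{|h-x|\ll P/r}(1+|h-x|)^{-3/2}\prod_i(1+|h_i|)^{-1}.$$
The points $x$ are $\gg X/r$ apart and satisfy $X/r\ll|x|\ll X$. Let $z\in\mathbb Z^s$ be $rx/X$ rounded towards zero. Then $|z|\ll r$, and each $z$ arises $O(1)$ times.

Say $x_1$ is the largest coordinate of $x$ in absolute value. Use
$$(1+|h-x|)^{-3/2}\le(1+|h_1-x_1|)^{-5/4}\prod_{i\ge2}(1+|h_i-x_i|)^{-1/(4s)}.$$
The sum over $h_1$ is $\ll1/|x_1|\ll(r/X)/(1+|z_1|)$. Each other sum is $O(1)$, and if $z_i\ne0$ it is $\ll(P/r)/|x_i|\ll1/|z_i|$. Summing over $z$ and $r$ gives
$$\ll X^{-1}\sum_{r\le P}r^{2-k+\varepsilon}.$$
This is $O(1/X)$ for $k\ge4$, and $O(n^{-1/4+\varepsilon})$ for $k=2,3$. ∎

By (1), $\mathbb P(\operatorname{diam}\le RX)$ lies between $\nu_n(\rho\le R)$ and $\nu_n(\rho\le R+O(1/X))$. Lemma 1(i), Proposition 6 and the Lipschitz continuity of $F$ give the upper bound in Theorem 1.

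For unit lengths, the diameter takes $O(X)$ values in $[0,R_0X]$, with total probability tending to $F(R_0)>0$. So one value has probability $\gg1/X$. Since $F$ is continuous, the supremum of the error is at least half of that probability. ∎

## 6. Proof of Theorem 2

Let $k\ge5$. For a smooth $\psi$ and a nonzero linear form $\lambda$, let $f_{\psi,\lambda}$ be the continuous density of $\lambda$ under $\psi\nu$.

**Lemma 7.** *For a fixed quasi-linear $d=\lambda-\kappa$, some $B=B(k)$, and all integers $m$,*
$$N_n^{-1}\sum_{A\in\mathcal M_n,\ d(A)=m}(\psi w)(A/X)=X^{-1}\mathfrak S_d(m,n)f_{\psi,\lambda}(m/X)+O(X^{-11/10}\|\psi\|_{C^B}).$$

*Proof.* Let $S$ and $J$ refer to the weight $\psi w$. Expand $e(-\alpha\kappa(A))=\sum_\beta c_\beta(\alpha)e(\beta\cdot A)$. Here $\beta$ runs over a fixed finite set of rational matrices, and the $c_\beta$ are smooth. The left side of the lemma is
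$$\int_0^1\sum_\beta c_\beta(\alpha)S(\alpha\lambda+\beta)e(-\alpha m)\,d\alpha.$$

Apply Proposition 5, whose error is now $O(X^{-7/6+\varepsilon})$. Suppose $\xi$ has height $\le P$ and denominator $r$. Then $\xi-\beta$ has denominator $O(r)$ and lies within $P/(rX)$ of the rational line $\mathbb R\lambda$, so it lies on that line. Thus $\xi=\alpha_0\lambda+\beta$, with $\alpha_0$ rational of denominator $\asymp r$.

By Lemma 2 and (2), the terms in which $r(\alpha_0)$ or $X|\alpha-\alpha_0|$ exceeds $X^{1/10}$ can be added or removed at cost $O(X^{-11/10})$. All other terms have height $O(X^{1/5})$ and so are present. Replacing $c_\beta(\alpha)$ by $c_\beta(\alpha_0)$ costs $O(X^{-2})$. Finally,
$$\sum_\beta c_\beta(\alpha_0)G_n(\alpha_0\lambda+\beta)=\mathbb E_ne(\alpha_0d),\qquad\int_{\mathbb R}J(t\lambda)e(-tm/X)\,dt=f_{\psi,\lambda}(m/X).$$
The first expression has period $1$ in $\alpha_0$, so the lemma follows. That expression is also $O(r(\alpha_0)^{-4+\varepsilon})$, which gives the uniform absolute convergence of $\mathfrak S_d$. ∎

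**The asymptotic formula.** For small $\tau>0$ choose smooth functions $\psi_j$ and $\psi_*$ with $C^B$ norms $O(\tau^{-B})$, as follows. The function $0\le\psi_j\le1$ is supported in $C_j$, at distance $\gg\tau$ from the walls. The function $\psi_*\ge0$ is bounded, is supported within $O(\tau)$ of the walls, and satisfies $1-\sum\psi_j\le\psi_*$ on $\Omega$.

On $SL_k(\mathbb R)$ we have $\rho\ge c_0=\operatorname{vol}(K)^{-1/k}$. For each nonzero form $\lambda$ from Lemma 1(i),
$$f_{\psi_*,\lambda}(R)\ll\tau\qquad(R\ge c_0/4).\tag{9}$$
For a wall other than $\ker\lambda$, this follows from the bounded joint density. The neighbourhood of the wall $\ker\lambda$ contributes nothing.

Let $f_j$ be the density of $\rho_j$ under $1_{C_j}\nu$. Both $f_j$ and $f_{\psi_j,\rho_j}$ vanish below $c_0$, and by (9) they differ by $O(\tau)$. Letting $\tau\to0$ shows that $f_j$ has a continuous version. Also $\sum f_j=F'$ on $[0,R_0]$.

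For $m<c_0X/2$ both the probability and the main term in Theorem 2 vanish. Otherwise take $\tau=X^{-\delta_k}$ with $\delta_k=1/(10B+10)$, and write
$$\mathbb P(\operatorname{diam}=m)=N_n^{-1}\sum_{A\in\mathcal M_n}w(A/X)1_{\operatorname{diam}=m}.$$
Where $\psi_j(A/X)>0$ we have $\operatorname{diam}=d_j(A)$, so Lemma 7 applies. The remainder is bounded by the same sum with weight $\psi_*w$. In that sum, (1) gives $|\lambda(A)-m|\le k$ for one of the finitely many rational forms of Lemma 1(i). Apply Lemma 7 to integral multiples of these forms, and use (9). The total error is $O(\tau/X+X^{-11/10}\tau^{-B})=O(X^{-1-\delta_k})$.

**The singular series cannot be omitted.** Fix $\alpha\in\mathbb Q\setminus\mathbb Z$. The average of $(X\,\mathbb P(\operatorname{diam}=m)-F'(R))e(\alpha m)$ over $RX\le m\le RX+\sqrt X$ is $c_n+o(1)$, where
$$c_n=\sum_jf_j(R)\,\mathbb E_ne(\alpha d_j).$$
Since $c_n$ is periodic in $n$, it suffices to find $\alpha$ and a reduced class with $c_n\ne0$.

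Let $q_0$ be a common period of the $\kappa_j$ such that all $q_0\rho_j$ are integral. Take $\alpha=q_0/p$ for a large prime $p$, and $n\equiv1\pmod{q_0}$. By the Chinese remainder theorem,
$$\mathbb E_ne(\alpha d_j)=G_n(q_0\rho_j/p)\,(1+O(1/p)),$$
and the second factor does not depend on $n$ modulo $p$.

Now average over the nonzero classes $n\bmod p$. This makes $A$ uniform in $GL_k(\mathbb F_p)$. For $M$ of rank $s$,
$$\operatorname*{avg}_{A\in GL_k(\mathbb F_p)}e(M\cdot A/p)=(-1)^s\prod_{i=0}^{s-1}(p^{k-i}-1)^{-1}.$$
To see this, reduce to $M\cdot A=A_{11}+\dots+A_{ss}$. Summing over the $s$-th row shows that the sum $\Sigma_{k,s}$ over $s$ independent rows satisfies $\Sigma_{k,s}=-p^{s-1}\Sigma_{k-1,s-1}$.

Among the $j$ with $f_j(R)>0$, those for which $\rho_j$ has least rank therefore contribute with a common sign, and they dominate for large $p$. So the average of $c_n$ is nonzero, and some class has $c_n\ne0$. ∎

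## 7. Proof of Theorem 3

**Lemma 8.** *If $\mathcal A\subset\mathcal U_n$ is invariant under multiplication by units modulo $n$, and $\mathcal B\subset[0,1)^k$ is convex, then*
$$\#\{a\in\mathcal A:a/n\in\mathcal B\}=\operatorname{vol}(\mathcal B)|\mathcal A|+O(n^{k-2/(k+1)+\varepsilon}).$$

*Proof.* Average over units and use the bound $\gcd(x,n)$ for Ramanujan sums. This gives
$$\sum_{a\in\mathcal A}e(h\cdot a/n)\ll n^{k-1+\varepsilon}\gcd(h,n).$$
Sandwich $1_{\mathcal B}$ between the indicators of its inner and outer parallel bodies at distance $\tau$, mollified at scale $\tau$.

A bounded convex set differs from its translate by $y$ in volume $O(|y|)$. So by Parseval's identity its Fourier coefficients satisfy $\sum_{|h|\ge H}|\hat1(h)|^2\ll1/H$. Also $\sum_{|h|\asymp H}\gcd(h,n)^2\ll n^\varepsilon H^k$. By Cauchy–Schwarz on dyadic ranges, the error is
$$\ll n^k\big(\tau+n^{-1+\varepsilon}\tau^{-(k-1)/2}\big).$$
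Take $\tau=n^{-2/(k+1)}$. ∎

Both $\operatorname{diam}$ and $\rho$ are invariant under units, and $2/(k+1)>1/k$. So part (a) follows, after decreasing $\delta_k$ if necessary.

For (b), let $z_n=n^{-1}\#\{a\in\mathcal U_n:\rho(L(a))\le Rn^{1/k}\}$. We claim that for $N/2\le N'\le N$ and $R\le R_1$,
$$\sum_{N'<n\le N}z_n=\frac{F(R)(N^k-N'^k)}{k\zeta(k+1)}+O(N^{k-1/k}).\tag{10}$$

By Hall's Möbius inversion, the proportion of elements of $\mathbb Z^k/L$ that generate it is $\sum_{M\supset L}\mathfrak m(M)/D_M$, where $D_M=[\mathbb Z^k:M]$. Here $\mathfrak m(M)=\prod_p(-1)^{j_p}p^{j_p(j_p-1)/2}$ if $\mathbb Z^k/M\cong\prod_p(\mathbb Z/p)^{j_p}$, and $\mathfrak m(M)=0$ otherwise. So the left side of (10) is
$$\sum_M\frac{\mathfrak m(M)}{D_M}\sum_{A\in M^k}\Phi(A/N^{1/k}),\qquad\Phi(A)=w(\hat A)\,1_{\rho(\hat A)\le R}\,1_{N'/N<\det A\le1},$$
where $\hat A=A/(\det A)^{1/k}$.

Both $\rho$ and $F$ are locally Lipschitz. So the oscillation of $\Phi$ on balls of radius $\tau\ll1$ has integral $O(\tau)$. The inner sum is therefore
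$$N^kD_M^{-k}\Big(\int\Phi+O(\lambda_k(M)N^{-1/k})\Big).$$
This also holds when $\lambda_k(M)N^{-1/k}$ is large, because the sum is then empty. We have
$$\int\Phi=\zeta(2)\cdots\zeta(k)F(R)\frac{1-(N'/N)^k}k,\qquad\sum_M\frac{\mathfrak m(M)}{D_M^{k+1}}=\frac1{\zeta(2)\cdots\zeta(k+1)}.$$
So (10) follows once we show that $\sum_M|\mathfrak m(M)|D_M^{-k-1}\lambda_k(M)$ converges.

Choose $M$ uniformly among the sublattices with a given quotient of order $D$. By $GL_k(\mathbb Z)$-invariance, a vector of denominator $b\mid D$ lies in $M^*$ with probability $O(Db^{-k})$. There are $O((by)^k)$ such nonzero vectors of length at most $y$. So $\mathbb P(\lambda_1(M^*)\le y)\ll D^{1+\varepsilon}y^k$.

Since $\lambda_k(M)\ll1/\lambda_1(M^*)$, the mean of $\lambda_k(M)$ is $O(D^{2/3})$. There are $O(p^{j(k-j)})$ sublattices with quotient $(\mathbb Z/p)^j$. The series is therefore
$$\ll\prod_p\Big(1+\sum_{j=1}^kO\big(p^{-j(j+3)/2+2j/3}\big)\Big)<\infty .$$
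This proves (10).

Finally, let $\mathcal B_t=\{x:(tx,t)\in T\mathcal D\}$. By Lemma 8, the number of primitive points of $T\mathcal D$ with last coordinate $n$ and $\rho\le Rn^{1/k}$ is
$$n\operatorname{vol}(\mathcal B_n)z_n+O(n^{k-1/k}).$$
By the Brunn–Minkowski inequality, $t^k\operatorname{vol}(\mathcal B_t)$ is unimodal. So $t\operatorname{vol}(\mathcal B_t)$ has supremum and total variation $O(N)$ on $[N/2,N]$. Partial summation in (10) shows that this dyadic range contributes
$$\frac{F(R)}{\zeta(k+1)}\int_{N/2}^Nt^k\operatorname{vol}(\mathcal B_t)\,dt+O(N^{k+1-1/k}).$$
By (1), passing from $\rho$ to $\operatorname{diam}$ shifts $R$ by $O(N^{-1/k})$, which the error term absorbs. Sum over the dyadic ranges and divide by the number of primitive points, which is $\operatorname{vol}(T\mathcal D)/\zeta(k+1)+O(T^k)$. This proves (b). ∎
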